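\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbb I_d}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cb}{\mathbf b}
\newcommand{\uno}{\mathbf 1}
\newcommand{\matpos}{\mathcal M_d(\C)^+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Optimal dual frames and frame completions\\
by a choice of orthonormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

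\begin{abstract}
In this note we give a short proof of the theorem of Massey, Ruiz and
Stojanoff on minimizers of submajorization among the positive perturbations
of a positive matrix, with rank bounded above and trace bounded below. We
obtain the whole statement: the optimal spectrum, the structure of every
minimizer and the conditions for uniqueness. The proof writes a given
competitor in one orthonormal basis, found by counting dimensions. The
diagonal in this basis gives the submajorization, and the Frobenius norm in
the same basis gives the case of equality. Only the spectral theorem and
Jensen's inequality are used. The descriptions of optimal dual frames and of
optimal feasible frame completions follow.
\end{abstract}

\tableofcontents

\section{Introduction}

The stability of a finite frame is commonly measured by a convex function of
the eigenvalues of its frame operator, such as the frame potential \cite{BF}
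or the mean square error. A frame whose spectrum is a minimum for
majorization is optimal for all these measures at once. Massey, Ruiz and
Stojanoff \cite{MRS1} found such minima in two design problems: the
completion of a given family by vectors of prescribed norms, posed in
\cite{FMiP}, and the choice of a dual frame under a trace constraint. Both
solutions rest on one result about matrices, \cite[Theorem 3.12]{MRS1}, which
concerns the set
\[
U_t(S_0,m)=\{S_0+B:\ B\ge 0,\ \rk B\le d-m,\ \tr(S_0+B)\ge t\}
\]
attached to a positive $d\times d$ matrix $S_0$. It says that this set has a
minimum for submajorization, it describes all the matrices that attain the
minimum, and it gives conditions under which there is only one.

The proof in \cite{MRS1} determines all the spectra that occur in
$U_t(S_0,m)$ through the Fan--Pall inequalities, and minimizes over them in
three ranges of $t$. It then identifies the minimizers, range by range, from
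the cases of equality in the Ky Fan and interlacing inequalities. Later work
of the same authors \cite{MRS2,MRS3} passes from matrices to vectors by means
of Lidskii's inequality and its case of equality. The latter is a separate
theorem, proved in the appendix of \cite{MRS2} (see also \cite{Fr}). The
completion problem for arbitrary norms, which is beyond the scope of
\cite{MRS1} and of this note, is solved in \cite{MRS4,FMaP}. Recently
Kleywegt, Milz, Singh and Xie \cite{KMSX} studied essentially the same model
in experimental design. They bound the spectrum directly by Weyl's
inequalities, which is a short route to the optimal value; their main theorem
produces one optimal design rather than describing all of them.

In this note we prove all parts of the theorem from a single observation. Let
$\rho$ be the candidate spectrum, obtained by raising to a common level $c$
those of the last $d-m$ eigenvalues of $S_0$ that lie below $c$. Then every
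$S\in U_t(S_0,m)$ has an orthonormal basis $\{v_i\}$ in which
\[
\rho_i \ \text{ lies between }\ c \ \text{ and }\ \ip{Sv_i}{v_i}
\qquad\text{for every } i .
\]
Jensen's inequality turns this into the submajorization. If $S$ has spectrum
$\rho$, the diagonal entries already account for the whole Frobenius norm of
$S-cI$. Hence $S$ is diagonal in this basis, and its structure can be read
off. None of the inequalities of Fan--Pall, Ky Fan, Lidskii or Weyl is needed,
and the ranges of $t$ are treated together. The main saving over the
approaches above is that the description of the minimizers no longer requires
a theory of its own.

The ingredients are classical. Choosing orthonormal vectors along a flag by a
dimension count comes from the proofs of the minimax principles
\cite[Chapter III]{Bh}. Passing to the diagonal is the usual justification of
water-filling when there is no rank constraint \cite[Chapter 9]{CT}. The
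comparison of two vectors on each side of a level is a form of the cut
criterion of Karlin and Novikoff \cite{KN}. The Frobenius norm is also used in
\cite{MRS1} to make off-diagonal blocks vanish, and our definition of $c$
follows \cite[Section 4.1]{MRS3}. What we add is the basis of
Lemma \ref{base}, which lets these tools handle the rank constraint and the
case of equality at the same time.

Section \ref{prelim} fixes the notation. Section \ref{model} recalls the two
frame problems and states the matrix theorem, and Section \ref{solutions}
deduces their solutions. The proof of the theorem is in the Appendix
(Section \ref{appendix}). It depends only on Definition \ref{param} and on the
elementary facts (M1) and (M2) below.

\section{Preliminaries}\label{prelim}

\subsection{General notations}

We write $\Id=\{1,\dots,d\}$, $\uno_k=(1,\dots,1)\in\R^k$ and
$a^+=\max\{a,0\}$. For $x\in\R^d$, $x^\downarrow$ is its decreasing
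rearrangement and $\tr x=\sum_i x_i$. The cone of positive semidefinite
$d\times d$ matrices is $\matpos$, and $\|\cdot\|_2$ is the Frobenius norm.
For a selfadjoint $S$, the vector $\la(S)$ lists its eigenvalues in decreasing
order, with multiplicities. An \emph{ordered eigenbasis} of $S$ is an
orthonormal basis (ONB) $\{v_i\}_{i\in\Id}$ such that $Sv_i=\la_i(S)\,v_i$ for
all $i$. Finally, $v\otimes v$ is the operator $z\mapsto\ip{z}{v}\,v$.

\subsection{Finite frames and their duals}

A family $\cF=\{f_i\}_{i=1}^n$ in $\C^d$ has analysis operator
$T_\cF z=(\ip{z}{f_i})_{i=1}^n$ and frame operator
$S_\cF=T_\cF^*T_\cF=\sum_i f_i\otimes f_i$. It is a \emph{frame} when $S_\cF$
is invertible. A family $\cG$ of the same length is a \emph{dual} of $\cF$
when $T_\cF^*T_\cG=I$. A convex function $f:(0,\infty)\to\R$ defines the
potential $P_f(\cF)=\tr f(S_\cF)$ on frames. The choices $f(x)=x^2$ and
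$f(x)=1/x$ give the frame potential and the mean square error.

\subsection{Submajorization}

For $x,y\in\R^d$, the relation $x\prec_w y$ means that
$\sum_{i\le k}x^\downarrow_i\le\sum_{i\le k}y^\downarrow_i$ for all $k\in\Id$.
If also $\tr x=\tr y$, we write $x\prec y$. Nonnegative vectors of different
lengths are compared after adding zeros. We use three standard facts
\cite[Chapter II]{Bh}, the last one only in Section \ref{solutions}.

\begin{enumerate}
\item[(M1)] \emph{If $\sum_i(x_i-a)^+\le\sum_i(y_i-a)^+$ for all $a\in\R$,
then $x\prec_w y$.} Indeed, for $a=y_k^\downarrow$,
\[
\sum_{i\le k}x_i^\downarrow\le ka+\sum_i(x_i-a)^+
\le ka+\sum_i(y_i-a)^+=\sum_{i\le k}y_i^\downarrow .
\]
\item[(M2)] \emph{If $S$ is selfadjoint, $\{v_i\}$ is an ONB and $g:\R\to\R$
is convex, then $\sum_i g(\ip{Sv_i}{v_i})\le\tr g(S)$.} Indeed, expanding
$v_i$ in eigenvectors of $S$, Jensen's inequality gives
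$g(\ip{Sv_i}{v_i})\le\ip{g(S)v_i}{v_i}$.
\item[(M3)] \emph{Let $f$ be convex on an interval containing the entries of
$x$ and $y$. If $x\prec y$, or if $x\prec_w y$ and $f$ is increasing, then
$\sum_i f(x_i)\le\sum_i f(y_i)$. For strictly convex $f$, equality forces
$x^\downarrow=y^\downarrow$.} The last assertion follows by applying the
inequality to $x$ and $(x^\downarrow+y^\downarrow)/2$.
\end{enumerate}

\section{The frame problems and their matrix model}\label{model}

The two reductions in this section are those of \cite[Section 3]{MRS1}. Since
$U_t(S_0,m)=U_t(S_0,0)$ for $m\le0$, we always take $0\le m<d$.

\subsection{Completions with prescribed norms}\label{compl}

Let $\cF_0$ be a finite family in $\C^d$ and let $\cb\in\R^k_{>0}$, where
$k\ge1$ and $\rk S_{\cF_0}\ge d-k$. Let $\cC_\cb(\cF_0)$ be the set of frames
$\cF=(\cF_0,\cF_1)$ in which $\cF_1$ consists of $k$ vectors with squared
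norms $b_1,\dots,b_k$. Put
\begin{equation}\label{datos1}
S_0=S_{\cF_0},\qquad m=(d-k)^+,\qquad t=\tr S_0+\tr\cb .
\end{equation}
For such a frame, $S_\cF=S_0+S_{\cF_1}$ belongs to $U_t(S_0,m)$ and has trace
$t$. To realize a given matrix as $S_{\cF_1}$ we use the Schur--Horn theorem
in the following form.

\begin{pro}[\cite{AMRS}]\label{SH}
A matrix $B\in\matpos$ is the frame operator of a family of $k$ vectors with
squared norms $b_1,\dots,b_k$ if and only if $\cb\prec\la(B)$.
\end{pro}

\subsection{Duals with a trace constraint}\label{duals}

Let $\cF$ be a frame of $n>d$ vectors, let $t\ge\tr S_\cF^{-1}$, and let
$\cD_t(\cF)$ be the set of duals $\cG$ of $\cF$ with $\tr S_\cG\ge t$. Write
$T_\cG=T_\cF S_\cF^{-1}+Z$. Then $\cG$ is a dual exactly when $Z$ maps into
$\ker T_\cF^*$, and in that case $S_\cG=S_\cF^{-1}+Z^*Z$. Since
$\dim\ker T_\cF^*=n-d$, the products $Z^*Z$ are all the positive matrices of
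rank at most $n-d$. Thus
\begin{equation}\label{datos2}
\{S_\cG:\cG\in\cD_t(\cF)\}=U_t(S_0,m),\quad\text{where}\quad
S_0=S_\cF^{-1},\quad m=(2d-n)^+ .
\end{equation}

\subsection{The matrix model and its minimizers}

\begin{fed}\label{param}
Let $S_0\in\matpos$, $\la=\la(S_0)$, $0\le m<d$ and $t\ge\tr S_0$. On
$[\la_d,\infty)$ the function
\[
w_m(x)=\sum_{i\le m}\la_i+\sum_{i>m}\max\{\la_i,x\}
\]
is continuous, strictly increasing and unbounded, with $w_m(\la_d)=\tr S_0$.
Let $c\ge\la_d$ be the solution of $w_m(c)=t$, and set
\[
p=\#\{i:\la_i>c\},\qquad r=\max\{p,m\},\qquad
\rho=(\la_1,\dots,\la_r,\,c\,\uno_{d-r}).
\]
Then $r<d$ and $\tr\rho=w_m(c)=t$. The decreasing rearrangement of $\rho$ is
\begin{equation}\label{nu}
\nu=(\la_1,\dots,\la_p,\ c\,\uno_{d-r},\ \la_{p+1},\dots,\la_r),
\end{equation}
where the first or last block may be empty. For $m\ge1$ we also put
\[
s^*=w_m(\la_m)=\sum_{i\le m}\la_i+(d-m)\la_m ,\qquad
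s^{**}=w_m(\la_1)=\sum_{i\le m}\la_i+(d-m)\la_1 .
\]
\end{fed}

\begin{teo}[Massey, Ruiz and Stojanoff]\label{main}
With the notation of Definition \ref{param}:
\begin{enumerate}
\item The vector $\nu$ is the spectrum of an element of $U_t(S_0,m)$, and
$\nu\prec_w\la(S)$ for every $S\in U_t(S_0,m)$.
\item A matrix $S=S_0+B$ belongs to $U_t(S_0,m)$ and has $\la(S)=\nu$ if and
only if
\begin{equation}\label{B}
B=\sum_{i=r+1}^d(c-\la_i)\ v_i\otimes v_i
\end{equation}
for some ordered eigenbasis $\{v_i\}_{i\in\Id}$ of $S_0$.
\item Suppose that $m=0$, or $\la_m>\la_{m+1}$, or $t\le s^*$. Then all
ordered eigenbases give the same matrix in \eqref{B}, so the minimizer is
unique. In every other case there is more than one minimizer.
\end{enumerate}
\end{teo}

The parameters are defined differently in \cite[Definitions 3.9--3.11]{MRS1}.
There, $r_\la(t)$ is the least $j\in\{0,\dots,d-1\}$ such that
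\begin{equation}\label{cociente}
\frac{t-\sum_{i\le j}\la_i}{d-j}\ \ge\ \la_{j+1},
\end{equation}
and $c_\la(t)$ is the left-hand side for this $j$. The number $c_{\la,m}(t)$
is $c_\la(t)$ if $m=0$ or $t\le s^*$, and is $\la_m+(t-s^*)/(d-m)$ otherwise.
Finally, $r_{\la,m}(t)$ is $r_\la(t)$ if $m=0$, and otherwise is the least $j$
with $c_{\la,m}(t)\ge\la_{j+1}$. The next statement shows that Theorem
\ref{main} contains both Theorem 3.12 of \cite{MRS1} and the formulas for
$\nu$ in Proposition 3.14 of that paper.

\begin{pro}\label{dic}
We have $c=c_{\la,m}(t)$ and $p=r_{\la,m}(t)$. Moreover,
\[
\nu=\begin{cases}
(\la_1,\dots,\la_p,\ c\,\uno_{d-p}) & \text{if } m=0 \text{ or } t\le s^*,\\
(\la_1,\dots,\la_p,\ c\,\uno_{d-m},\ \la_{p+1},\dots,\la_m)
 & \text{if } m\ge1 \text{ and } s^*<t<s^{**},\\
(c\,\uno_{d-m},\ \la_1,\dots,\la_m) & \text{if } m\ge 1\text{ and } t\ge s^{**}.
\end{cases}
\]
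\end{pro}

\begin{proof}
Let $m=0$. Inequality \eqref{cociente} says that $t\ge w_0(\la_{j+1})$, that
is, $c\ge\la_{j+1}$, that is, $j\ge p$. So $r_\la(t)=p$, and $\tr\rho=t$ gives
$c_\la(t)=c$. Now let $m\ge1$. We have $w_m=w_0$ on $[\la_d,\la_m]$, and
$w_m(x)=s^*+(d-m)(x-\la_m)$ for $x\ge\la_m$. Inverting gives
$c=c_{\la,m}(t)$, and hence $p=r_{\la,m}(t)$.

The formulas are instances of \eqref{nu}. If $m=0$ or $c\le\la_m$, the last
block of \eqref{nu} is empty or has all its entries equal to $c$. If
$t>s^*$, then $c>\la_m$ and $r=m$. If $t\ge s^{**}$, then $p=0$ and $r=m$.
\end{proof}

\section{Solutions of the frame problems}\label{solutions}

We now recover the optimality theorems of \cite[Section 4]{MRS1}.

\subsection{Optimal completions}

\begin{teo}
In the setting of Section \ref{compl}, apply Definition \ref{param} to the
data \eqref{datos1}. Assume the feasibility condition
$\cb\prec(c-\la_i)_{i=r+1}^d$.
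\begin{enumerate}
\item Each matrix \eqref{B} equals $S_{\cF_1}$ for some
$(\cF_0,\cF_1)\in\cC_\cb(\cF_0)$.
\item Every $\cF=(\cF_0,\cF_1)\in\cC_\cb(\cF_0)$ satisfies
$\nu\prec\la(S_\cF)$, and $\la(S_\cF)=\nu$ if and only if $S_{\cF_1}$ has the
form \eqref{B}. Under the hypothesis of item 3 of Theorem \ref{main}, this
determines $S_{\cF_1}$.
\item For convex $f$, the minimum of $P_f$ on $\cC_\cb(\cF_0)$ is
$\sum_i f(\nu_i)$. For strictly convex $f$, it is attained exactly when
$\la(S_\cF)=\nu$.
\end{enumerate}
\end{teo}

\begin{proof}
Proposition \ref{SH} gives a family $\cF_1$ with the required norms and with
frame operator \eqref{B}. The completed family has spectrum $\nu$, and it is a
frame because $\nu$ has positive entries. Indeed, $t>\tr S_0$ gives
$c>\la_d\ge0$; we have $\la_i>c$ for $i\le p$; and $\la_i>0$ for $i\le m$
because $\rk S_0\ge m$. Item 2 follows from Theorem \ref{main}, since all
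completions have trace $t$. Item 3 follows from (M3).
\end{proof}

\subsection{Optimal duals}

\begin{teo}
In the setting of Section \ref{duals}, apply Definition \ref{param} to the
data \eqref{datos2}.
\begin{enumerate}
\item Every $\cG\in\cD_t(\cF)$ satisfies $\nu\prec_w\la(S_\cG)$, and some
$\cG\in\cD_t(\cF)$ has $\la(S_\cG)=\nu$.
\item The equality $\la(S_\cG)=\nu$ holds if and only if $S_\cG-S_\cF^{-1}$
has the form \eqref{B}. Under the hypothesis of item 3 of Theorem \ref{main},
this determines $S_\cG$.
\item For increasing convex $f$, the minimum of $P_f$ on $\cD_t(\cF)$ is
$\sum_i f(\nu_i)$. If $f$ is also strictly convex, it is attained exactly when
$\la(S_\cG)=\nu$.
\end{enumerate}
\end{teo}

\begin{proof}
Combine \eqref{datos2}, Theorem \ref{main} and (M3).
\end{proof}

\section{Appendix -- Proof of Theorem \ref{main}}\label{appendix}

We keep the notation of Definition \ref{param}.

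\subsection*{Step 1: a basis adapted to the perturbation}

\begin{lem}\label{base}
Let $S=S_0+B\in U_t(S_0,m)$. There is an ONB $\{v_i\}_{i\in\Id}$ such that
\begin{enumerate}
\item[\rm(a)] $S_0v_i=\la_iv_i$ for $i\le p$, and $Bv_i=0$ for $p<i\le r$;
\item[\rm(b)] for every $i$, the number $\rho_i$ lies in the closed interval
with endpoints $c$ and $x_i:=\ip{Sv_i}{v_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{h_i\}$ be an ordered eigenbasis of $S_0$. For $i\le p$ take $v_i=h_i$.
Since $B\ge0$, we get $x_i\ge\la_i=\rho_i>c$.

If $p<r$, then $r=m$. For $i=m,m-1,\dots,p+1$, in this order, take a unit
vector $v_i\in\ker B$ orthogonal to the $m-1$ vectors
\[
h_1,\dots,h_{i-1},\ v_{i+1},\dots,v_m .
\]
It exists because $\dim\ker B\ge m$. As $v_i\in\gen\{h_i,\dots,h_d\}$, we get
$x_i=\ip{S_0v_i}{v_i}\le\la_i=\rho_i\le c$.

The vectors $v_1,\dots,v_r$ are orthonormal. Complete them to an ONB in any
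way; for $i>r$ condition (b) holds because $\rho_i=c$.
\end{proof}

\subsection*{Step 2: minimality of $\nu$}

A matrix $B$ as in \eqref{B} is positive, since $\la_i\le c$ for $i>r$, and
its rank is at most $d-r\le d-m$. Also $S_0+B=\sum_i\rho_i\,v_i\otimes v_i$
has spectrum $\nu$ and trace $t$. This proves the first claim of item 1 and
the ``if'' part of item 2.

Now take any $S\in U_t(S_0,m)$, with the basis of Lemma \ref{base}. If
$g:\R\to\R$ is convex and attains its minimum at $c$, then (b) gives
$g(\rho_i)\le g(x_i)$. By (M2),
\[
\sum_i g(\rho_i)\le\tr g(S).
\]
For $a\ge c$, the choice $g(y)=(y-a)^+$ gives
\begin{equation}\label{test}
\sum_i(\rho_i-a)^+\le\sum_i(\la_i(S)-a)^+ .
\end{equation}
For $a<c$, choose $g(y)=(a-y)^+$ and add the inequality
$\sum_i(\rho_i-a)\le\sum_i(\la_i(S)-a)$, which holds because $t\le\tr S$.
Since $(a-y)^++(y-a)=(y-a)^+$, we obtain \eqref{test} again. By (M1),
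$\nu\prec_w\la(S)$. This proves item 1.

\subsection*{Step 3: structure and uniqueness of the minimizers}

Let $S=S_0+B\in U_t(S_0,m)$ have spectrum $\nu$, and again take the basis of
Lemma \ref{base}. Computing $\|S-cI\|_2^2$ from the eigenvalues and from the
entries, we find
\[
\sum_i(\rho_i-c)^2=\sum_i(x_i-c)^2+\sum_{i\ne j}|\ip{Sv_j}{v_i}|^2 .
\]
By (b), $(\rho_i-c)^2\le(x_i-c)^2$, with equality only if $x_i=\rho_i$. Hence
$x_i=\rho_i$ and the off-diagonal entries vanish: $Sv_i=\rho_iv_i$ for all $i$.

For $i\le r$ this says that $S_0v_i+Bv_i=\la_iv_i$. By (a), one of the
identities $S_0v_i=\la_iv_i$ and $Bv_i=0$ holds, so both do. Therefore
$W=\{v_1,\dots,v_r\}^\perp$ is invariant under $S_0$, whose eigenvalues on $W$
are $\la_{r+1},\dots,\la_d$. Replace $v_{r+1},\dots,v_d$ by an ordered
eigenbasis of $S_0|_W$. Since $S=cI$ on $W$, we have $Bv_i=(c-\la_i)v_i$ for
$i>r$. This is \eqref{B}, and item 2 is proved.

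For item 3, consider the condition
\begin{equation}\label{empate}
r\ge1\quad\text{and}\quad\la_r=\la_{r+1}<c .
\end{equation}
If it holds, exchanging $v_r$ and $v_{r+1}$ changes the matrix \eqref{B}.
Suppose that it fails. Then $\la_i=\la_j$ with $i\le r<j$ forces $c-\la_j=0$.
So the matrix \eqref{B} acts on each eigenspace of $S_0$ as a scalar that does
not depend on the basis. Finally, $\la_r<c$ implies $r>p$, hence $r=m$;
conversely, $\la_m<c$ implies $p<m$, hence $r=m$. Thus \eqref{empate} is
equivalent to
\[
m\ge1,\qquad \la_m=\la_{m+1},\qquad t=w_m(c)>w_m(\la_m)=s^* ,
\]
which is exactly the case excluded in item 3. \qed

\begin{rem}
The argument never uses the positivity of $S_0$ or the complex scalars. Hence
Theorem \ref{main} holds for every selfadjoint $S_0$, over $\R$ or $\C$.
\end{rem}

\end{document}
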